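\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title[P\'olya's inequalities for the elastic ball]{P\'olya's inequalities for the clamped and the free elastic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the elastic form of P\'olya's conjecture for the three-dimensional ball. For every homogeneous isotropic material with positive definite energy, and at every frequency, the Debye--Weyl term is strictly larger than the number of normal modes of the clamped ball and strictly smaller than the number of normal modes of the traction-free ball. We first bound the number of coupled pressure--shear modes of each angular degree by numbers of Bessel zeros. These bounds are then summed with explicit second-order errors. For the free ball, a uniform estimate of the Rayleigh branch supplies the modes that the decoupling loses. Both inequalities pass to every Lipschitz domain that tiles a ball.

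\medskip
\noindent{\bf Keywords:} P\'olya's conjecture, Lam\'e system, eigenvalue counting function, Bessel zeros, Rayleigh waves
\end{abstract}

\maketitle

\section{Introduction}

In his theory of specific heats, Debye \cite{Deb} counted the normal modes of an elastic ball and found that their number grows like the volume times the cube of the frequency. Weyl \cite{Wey} showed that the same law governs elastic bodies of general shape. For a membrane, P\'olya \cite{Pol1} conjectured that the leading term of Weyl's law is a bound at every frequency: an upper bound if the boundary is fixed, and a lower bound if it is free. He proved this for tiling domains, with a regularity assumption on the tiling in the free case \cite{Pol2}. A ball does not tile space, and explicit frequency equations do not by themselves decide the question. It was only in 2023 that Filonov, Levitin, Polterovich and Sher \cite{FLPS1} established the conjecture for the Dirichlet Laplacian in balls and the Neumann Laplacian in the disk. Here we treat the corresponding question for the body that Debye considered.

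Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain filled with a material of unit density, whose Lam\'e constants satisfy
\begin{equation}\label{eq:con}
\mu>0,\qquad 3\lambda+2\mu>0 .
\end{equation}
Thus Poisson's ratio may take any value in $(-1,1/2)$. The elastic energy is
\[
\int_\Omega\big(\lambda|\nabla\cdot\bu|^2+2\mu|\nabla^s\bu|^2\big)\,d\bx,\qquad \nabla^s\bu=\tfrac12(\nabla\bu+\nabla\bu^t).
\]
On $H^1_0(\Omega)^3$ and on $H^1(\Omega)^3$ this form defines, respectively, the clamped and the traction-free eigenvalue problem for
\begin{equation}\label{eq:lame}
\mu\Delta\bu+(\lambda+\mu)\nabla\nabla\cdot\bu+\omega^2\bu=0 .
\end{equation}
Let $N^D(\omega)$ and $N^F(\omega)$ be the numbers of eigenvalues of these problems in $[0,\omega^2]$, counted with multiplicity. We write
\[
k=\frac{\omega}{\sqrt\mu},\qquad \kappa=\frac{\omega}{\sqrt{\lambda+2\mu}},\qquad \alpha=\frac{\kappa^2}{k^2}
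\]
for the shear wave number, the pressure wave number and their squared ratio. By \eqref{eq:con}, $0<\alpha<3/4$. As $\omega\to\infty$, both counting functions are asymptotic to
\[
\Wcal(\omega)=\frac{|\Omega|}{6\pi^2}\,(2k^3+\kappa^3).
\]
P\'olya's inequalities for the elastic system are
\begin{equation}\label{eq:polya}
N^D(\omega)\le \Wcal(\omega)\le N^F(\omega)\qquad\text{for all }\omega>0 .
\end{equation}

The tiling argument of \cite{Pol2} applies equally to the Lam\'e system. For general domains, Levine and Protter \cite{LP} obtained lower bounds for the clamped eigenvalues with a constant smaller than the one required by \eqref{eq:polya}. The second term in the asymptotics of the counting functions was studied in \cite{DMO,CFLV}. Where the two-term expansion holds, it decides \eqref{eq:polya} at sufficiently high frequency, but it gives no threshold. We do not know of an earlier proof of either inequality in \eqref{eq:polya} for the three-dimensional ball.

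We prove both, with strict inequality and for all materials satisfying \eqref{eq:con}. Theorem~\ref{thm:D} states that $N^D<\Wcal$ for a ball, and Theorem~\ref{thm:F} states that $N^F>\Wcal$. Corollary~\ref{cor:tile} extends these results to half-balls and all other Lipschitz domains that tile a ball.

Let us comment on the proofs. First, the work closest to ours is \cite{FLPS1}. We follow its strategy of replacing Bessel zeros by lattice points, and we use the bounds on these zeros from \cite{FLPS1,FLPS2}. Second, the scalar inequalities do not suffice. Pressure and shear waves are coupled at the boundary, and decoupling them costs a number of modes of order $k^2$, which is the order of the whole gap in \eqref{eq:polya}. We therefore choose the decoupling according to the angular degree and keep every term of order $k^2$. Third, the numerical input consists of a few low Bessel zeros and finitely many values of elementary functions. These are specified in the text and can be checked with a pocket calculator.

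Section 2 collects estimates for Bessel functions and for sums. Section 3 counts the modes of each angular degree. The clamped ball is treated in Section 4 and the free ball in Section 5.

\section{Preliminaries}

By scaling, we take $\Omega$ to be the unit ball. Then
\[
\Wcal(\omega)=2W(k)+W(\kappa),\qquad W(x):=\frac{2x^3}{9\pi}.
\]
We write $\one[\,\cdot\,]$ for the indicator of a condition and $x_+=\max(x,0)$.

Let $j_l(x)=\sqrt{\pi/(2x)}\,J_{l+1/2}(x)$ be the spherical Bessel function, with positive zeros $z_{l,1}<z_{l,2}<\cdots$. Denote by $n_l(x)$ and $n_l'(x)$ the numbers of zeros in $(0,x]$ of $j_l$ and of $J'_{l+1/2}$, respectively. The following facts are classical \cite{Wat}. The zeros interlace, so $n_l-n_{l+1}\in\{0,1\}$, and away from the zeros this difference equals $1$ exactly when $j_l/j_{l+1}<0$. Moreover,
\begin{equation}\label{eq:p}
p_l(x):=\frac{xj_l'(x)}{j_l(x)}=l-\frac{xj_{l+1}(x)}{j_l(x)}=l-\sum_{n\ge1}\frac{2x^2}{z_{l,n}^2-x^2}.
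\end{equation}
Hence $p_l$ decreases strictly between its poles, and $p_l(x)=l-x^2/(2l+3)+O(x^4)$ near $0$. Away from the poles,
\begin{equation}\label{eq:nprime}
n_l'(x)=n_l(x)+\one[p_l(x)\le-1/2].
\end{equation}
For $l\ge1$, the recurrence relations and \eqref{eq:p} give
\begin{equation}\label{eq:f}
\begin{split}
f_l(x):=\frac{j_{l-1}(x)}{j_{l+1}(x)}&=\frac{l+1+p_l(x)}{l-p_l(x)}=\frac{(2l+1)j_l(x)}{xj_{l+1}(x)}-1\\
&=(2l+1)\Big(\frac{2l+3}{x^2}-\sum_{n\ge1}\frac{2}{z_{l+1,n}^2-x^2}\Big)-1 .
\end{split}
\end{equation}
The zeros $z_{l,n}\le8$ with $l\ge1$ are
\begin{equation}\label{eq:zeros}
z_{1,1}=4.49\ldots,\quad z_{2,1}=5.76\ldots,\quad z_{3,1}=6.98\ldots,\quad z_{1,2}=7.72\ldots.
\end{equation}

\begin{lem}\label{lem:trial}
If $0<x<z_{l,1}$ and $b>0$, then
\[
p_l(x)\le\frac{b-2}{4}+\frac{(l+1/2)^2}{b}-\frac{x^2}{b+2}.
\]
\end{lem}

\begin{proof}
For $x<z_{l,1}$, Dirichlet's principle shows that $p_l(x)$ is the minimum of
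\[
\int_0^1\Big(\psi'^2+\Big(\frac{l(l+1)}{r^2}-x^2\Big)\psi^2\Big)r^2\,dr
\]
over functions of finite energy with $\psi(1)=1$. Take $\psi=r^{(b-1)/2}$.
\end{proof}

For $l\ge1$ let $\xi_l$ be the first positive zero of $j_l'$, and put $\xi_0=0$.

\begin{lem}\label{lem:xi}
The sequence $\xi_l-l$, $l\ge1$, is nondecreasing. Furthermore,
\begin{equation}\label{eq:xi}
\begin{gathered}
\xi_2>3.34,\quad \xi_3>4.51,\quad \xi_4>5.64,\quad \xi_5>6.75,\\
\xi_6>7.85,\quad \xi_8>10,\quad \xi_{12}>14.25 .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Write $x=l+d$ and $y_m=x\big(1-j_{l+m+1}(x)/j_{l+m}(x)\big)$. The three-term recurrence becomes
\begin{equation}\label{eq:rec}
y_m=\frac{xZ_m}{x+Z_m},\qquad \frac{j_{l+m+1}(x)}{j_{l+m}(x)}=\frac{x}{x+Z_m},\qquad Z_m=2m+3-2d+y_{m+1}.
\end{equation}
Also $p_l(x)=y_0-d$. By interlacing, $x<\xi_l$ holds exactly when $Z_m>-x$ for all $m\ge0$ and $y_0>d$.

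Suppose that $x<\xi_l$, and let $\tilde y_m$ be the sequence belonging to $(l+1,x+1)$. It has the same $d$, and $\tilde y_m-y_m\to1$ as $m\to\infty$. The function $xZ/(x+Z)$ is nondecreasing in both variables for $Z>-x$. Backward induction therefore gives $\tilde Z_m\ge Z_m$ and $\tilde y_m\ge y_m$ for all $m$. Thus $x+1<\xi_{l+1}$, which proves the monotonicity.

The continued fraction in \eqref{eq:rec} shows that the Bessel ratio lies in $(0,1]$ when $2m+3\ge2d$. So lower bounds for $y_0$ follow by running \eqref{eq:rec} from $y_9\ge0$. At the seven points in \eqref{eq:xi}, all $Z_m$ are positive and $y_0$ exceeds, in order,
\[
1.342,\quad1.516,\quad1.65,\quad1.76,\quad1.852,\quad2.02,\quad2.27 .
\]
In each case $y_0>d$.
\end{proof}

For $x>0$ define
\[
G_x(\nu)=\frac1\pi\Big(\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x\Big)\quad(0\le\nu\le x),\qquad G_x(\nu)=0\quad(\nu>x).
\]

\begin{lem}\label{lem:count}
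For $l\ge0$, $x>0$ and $\nu=l+1/2$,
\[
\lfloor G_x(\nu)+0.23\rfloor\le n_l(x)\le\lfloor G_x(\nu)+1/4\rfloor,\qquad n_l'(x)\ge\lfloor G_x(\nu)+3/4\rfloor .
\]
\end{lem}

\begin{proof}
The last two inequalities are \cite[Proposition 3.1]{FLPS1}. For the first, let $\theta_\nu$ be the continuous increasing argument of $J_\nu+\mathrm{i}Y_\nu$ with $\theta_\nu(0+)=-\pi/2$, so that $\theta_\nu(z_{l,n})=(n-1/2)\pi$. It is proved in \cite{FLPS2} that
\begin{equation}\label{eq:phase}
\theta_\nu(x)>\pi G_x(\nu)-\frac\pi4-\frac{3x^2+2\nu^2}{24(x^2-\nu^2)^{3/2}}\qquad(x>\nu).
\end{equation}
By monotonicity in $x$, it suffices to show that $n_l(x)\ge n$ when $G_x(\nu)=n-0.23$ and $n\ge1$. Put $\nu=x\cos\varphi$. The Cusa--Huygens inequality $\varphi\ge3\sin\varphi/(2+\cos\varphi)$ gives
\[
(3+2\cos^2\varphi)(\sin\varphi-\varphi\cos\varphi)\le3\sin^3\varphi .
\]
The last fraction in \eqref{eq:phase} is therefore at most $1/(8\pi G_x(\nu))<0.02\pi$. Hence $\theta_\nu(x)>(n-1/2)\pi$.
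\end{proof}

Let $\nu_x(t)$, $0\le t\le x/\pi$, be the inverse of $G_x$ on $[0,x]$, and put $\nu_x(t)=0$ for $t>x/\pi$. With $\nu_x=x\cos\varphi$ we have
\begin{equation}\label{eq:par}
\pi t=x(\sin\varphi-\varphi\cos\varphi)\le\frac{x\varphi^3}{3},\qquad \nu_x'=-\frac\pi\varphi,\qquad \nu_x''=\frac{\pi^2}{x\varphi^3\sin\varphi}.
\end{equation}
Thus $\nu_x$ is convex and nonincreasing on $[0,\infty)$. Direct integration, and the inequality $\arccos(1-u)\ge\sqrt{2u}$, give
\begin{equation}\label{eq:int}
\int_0^\infty\nu_x\,dt=\frac{x^2}8,\qquad \int_0^\infty\nu_x^2\,dt=W(x),\qquad \nu_x(t)\ge x-\tfrac12(3\pi t)^{2/3}x^{1/3}.
\end{equation}
For a convex function $h\ge0$ that vanishes for large $t$, the trapezoidal rule gives
\begin{equation}\label{eq:trap}
\sum_{n\ge0}h(t_0+n)\ge\frac{h(t_0)}2+\int_{t_0}^\infty h\,dt .
\end{equation}

The next two propositions contain the sums needed later.

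\begin{prop}\label{prop:up}
Put $\varepsilon(x)=(x^{4/3}+x^{2/3})/7$ and $P(x)=\frac38x^2-0.33x-\varepsilon(x)$. For $x>0$,
\begin{align}
\sum_{n\ge1}\nu_x(n-\tfrac14)&\le\frac{x^2}8-\frac x4+0.133x^{1/3},\label{eq:s1}\\
\sum_{n\ge1}\nu_x(n-\tfrac14)^2&\le W(x)-\frac{x^2}4+\varepsilon(x),\label{eq:s2}\\
\Pi(x):=\sum_{l\ge0}(2l+1)n_{l+1}(x)&\le W(x)-P(x).\label{eq:s3}
\end{align}
\end{prop}

\begin{proof}
By the midpoint rule, the sum in \eqref{eq:s1} is at most $\int_{1/4}^\infty\nu_x\,dt$. Now apply \eqref{eq:int}.

Next let $h=(\nu_x-c)_+^2$ with $0\le c\le x$. Let $K$ be the $1$-periodic function equal to $t/4-t^2/2$ on $[-1/4,3/4]$. The function $h$ is $C^1$ on $(0,\infty)$, and $h'(t)=O(t^{-1/3})$ at $0$. Two integrations by parts give
\[
\sum_{n\ge1}h(n-\tfrac14)=\int_0^\infty h\,dt-\frac{h(0)}4+\int_0^\infty h''K\,dt .
\]
By \eqref{eq:par}, $h''$ is nonnegative and nonincreasing, and
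\[
h''\le2\pi^2(\varphi^{-4}+\varphi^{-2})\le2\pi^2\Big(\Big(\frac{x}{3\pi t}\Big)^{4/3}+\Big(\frac{x}{3\pi t}\Big)^{2/3}\Big).
\]
The function $K$ is positive on $(0,1/2)$ with integral $1/96$, and negative on $(1/2,1)$ with integral $-1/48$. So $\int_{1/2}^TK\,dt\le0$ for every $T\ge1/2$, and the monotonicity of $h''$ implies $\int_{1/2}^\infty h''K\,dt\le0$. On the remaining interval,
\[
\int_0^{1/2}h''K\,dt\le2\pi^2\Big(\frac{9\cdot2^{-2/3}}{40}\Big(\frac{x}{3\pi}\Big)^{4/3}+\frac{9\cdot2^{-4/3}}{112}\Big(\frac{x}{3\pi}\Big)^{2/3}\Big)\le\varepsilon(x).
\]
The choice $c=0$ gives \eqref{eq:s2}.

By Lemma~\ref{lem:count}, $n_{l+1}(x)\ge n$ implies $l+1\le\nu_x(n-\frac14)-\frac12$. Hence $\Pi(x)\le\sum_n h(n-\frac14)$ with $c=1/2$. For $x\ge1/2$ we obtain
\[
\Pi(x)\le W(x)-\frac{x^2}8+\frac{x}{4\pi}-\frac{(x-1/2)^2}{4}+\varepsilon(x)\le W(x)-P(x).
\]
For $x<1/2$ we have $\Pi(x)=0$ and $P(x)<0$.
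\end{proof}

\begin{prop}\label{prop:low}
For $x>0$, $\ \sum_{l\ge0}(2l+1)n_l(x)\ge W(x)-0.433x^2$.
\end{prop}

\begin{proof}
The right side is negative for $x\le6$, so assume $x>6$. Put $t_0=0.77$, $\nu_0=\nu_x(t_0)$ and $h=(\nu_x-\frac12)_+^2$. Then $\nu_0>1/2$ by \eqref{eq:int}. By Lemma~\ref{lem:count} and \eqref{eq:trap},
\[
\sum_{l\ge0}(2l+1)n_l(x)\ge\sum_{n\ge0}h(t_0+n)\ge\int_0^\infty h\,dt-\Big(\int_0^{t_0}h\,dt-\frac{h(t_0)}2\Big).
\]
Since $|\nu_x'|\ge2$ on $(0,x/\pi)$,
\[
\int_0^\infty h\,dt\ge W(x)-\frac{x^2}8+\frac x{4\pi}-\frac1{48}\ge W(x)-\frac{x^2}8 .
\]
The quotient $\sin^3\varphi/(\sin\varphi-\varphi\cos\varphi)$ decreases on $(0,\pi/2)$, because the quotient of the derivatives, $3\sin\varphi\cos\varphi/\varphi$, does. So $x^2-\nu_x(t)^2\ge(x^2-\nu_0^2)(t/t_0)^{2/3}$ for $t\le t_0$. It follows that
\[
\int_0^{t_0}h\,dt-\frac{h(t_0)}2\le\frac{t_0(2x^2+3\nu_0^2)}{5}-\frac{\nu_0^2}2-\Big(t_0-\frac12\Big)\Big(\nu_0-\frac14\Big)\le0.308x^2 .\qedhere
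\]
\end{proof}

\section{Spectral results for the elastic ball}

The separation of variables for the elastic ball goes back to Lamb \cite{Lam}. We use it in the vector spherical harmonic basis of \cite{Ned}, in which Deng, Li and Liu \cite[Propositions 3.3--3.5]{DLL} give the interior fields at finite frequency and the identities needed for their tractions. For a spherical harmonic $Y$ of degree $l$, put $r=|\bx|$, $\hat\bx=\bx/r$ and
\[
\mathcal T=\nabla_{\bbS}Y\wedge\hat\bx,\qquad \mathcal I=\nabla_{\bbS}Y+lY\hat\bx,\qquad \mathcal N=-\nabla_{\bbS}Y+(l+1)Y\hat\bx .
\]
For $l\ge1$ and $\omega>0$, the regular solutions of \eqref{eq:lame} associated with $Y$ are spanned by the toroidal field $j_l(kr)\mathcal T$ and the two spheroidal fields
\begin{equation}\label{eq:PS}
\begin{split}
\bu_p&=\nabla\big(j_l(\kappa r)Y\big)=\frac{\kappa}{2l+1}\big(j_{l-1}(\kappa r)\mathcal I-j_{l+1}(\kappa r)\mathcal N\big),\\
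\bu_s&=\nabla\wedge\nabla\wedge\big(j_l(kr)Y\bx\big)=\frac{k}{2l+1}\big((l+1)j_{l-1}(kr)\mathcal I+lj_{l+1}(kr)\mathcal N\big).
\end{split}
\end{equation}
For $l=0$ only $\bu_p$ is present. Both boundary conditions respect this decomposition, so
\begin{equation}\label{eq:split}
N^\bullet=S_0^\bullet+\sum_{l\ge1}(2l+1)\big(T_l^\bullet+S_l^\bullet\big),\qquad\bullet\in\{D,F\},
\end{equation}
where $T_l^\bullet$ and $S_l^\bullet$ count the toroidal and the spheroidal eigenvalues for one $Y$.

We fix $\alpha$ and regard everything as a function of $k$. All counting functions are right-continuous, so an inequality between them need only be proved outside a discrete set of values of $k$.

\begin{prop}\label{prop:D}
We have $S_0^D=n_1(\kappa)$. For $l\ge1$,
\[
T_l^D=n_l(k),\qquad S_l^D\le n_{l+1}(\kappa)+n_{l+1}(k)+1 ,
\]
and if $\kappa<\xi_l$, then $S_l^D\le n_l(k)$.
\end{prop}

\begin{proof}
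The two equalities are immediate. By \eqref{eq:PS}, the spheroidal eigenvalues of degree $l\ge1$ are the positive roots of
\[
lj_{l-1}(\kappa)j_{l+1}(k)+(l+1)j_{l+1}(\kappa)j_{l-1}(k)=0 .
\]
Each root counts once, because $j_{l-1}$ and $j_{l+1}$ have no common positive zero.

Put $\Phi(k)=lf_l(\kappa)+(l+1)f_l(k)$. By \eqref{eq:f}, $\Phi$ decreases from $+\infty$ to $-\infty$ between consecutive poles, the origin included. So each such interval contains exactly one root. A positive pole is itself a root exactly when both $j_{l+1}(\kappa)$ and $j_{l+1}(k)$ vanish. Away from the poles we therefore have
\[
S_l^D=n_{l+1}(\kappa)+n_{l+1}(k)+\one[\Phi(k)\le0],
\]
which gives the first bound.

If $\kappa<\xi_l$, then $n_{l+1}(\kappa)=0$ and $0<p_l(\kappa)<l$, so $f_l(\kappa)>(l+1)/l$. Now $\Phi(k)\le0$ forces $f_l(k)<-1$. By \eqref{eq:f} this means $j_l(k)/j_{l+1}(k)<0$, and hence $n_l(k)=n_{l+1}(k)+1$.
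\end{proof}

We turn to the free boundary. Write $\Lambda=l(l+1)$, $p=p_l(\kappa)$ and $q=p_l(k)$. On the unit sphere, the traction of $j_l(kr)\mathcal T$ is $\mu j_l(k)(q-1)\mathcal T$. The traction of a field $\bu=U(r)Y\hat\bx+V(r)\nabla_{\bbS}Y$ is
\[
(\lambda\nabla\cdot\bu+2\mu U'Y)\hat\bx+\mu(V'-V+U)\nabla_{\bbS}Y .
\]
By Bessel's equation, the tractions of $\bu_p/j_l(\kappa)$ and $\bu_s/j_l(k)$ in the basis $(Y\hat\bx,\nabla_{\bbS}Y)$ are thus $2\mu$ times the columns of
\begin{equation}\label{eq:trac}
\begin{pmatrix}\Lambda-k^2/2-2p&\Lambda(q-1)\\ p-1&\Lambda-1-k^2/2-q\end{pmatrix}.
\end{equation}
For $l\ge2$, the determinant of \eqref{eq:trac} equals $-(\Lambda-2)\det\bM$, where $\bM$ is the symmetric matrix
\[
\bM=\begin{pmatrix}p-y/2&\sqrt\Lambda\,(1-y/2)\\ \sqrt\Lambda\,(1-y/2)&q+1-y\end{pmatrix},\qquad y=\frac{k^2}{\Lambda-2}.
\]
Let $\operatorname{ind}\bM$ be the number of negative eigenvalues of $\bM$.

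\begin{prop}\label{prop:F}
We have $S_0^F\ge n_0(\kappa)$ and $S_1^F\ge1+n_1(\kappa)+n_1(k)$. If $l\ge2$ and $j_l(\kappa)j_l(k)\ne0$, then
\begin{equation}\label{eq:ind}
S_l^F\ge n_l(\kappa)+n_l(k)+\operatorname{ind}\bM .
\end{equation}
For all $l\ge1$,
\begin{equation}\label{eq:dec}
T_l^F\ge n_l'(k),\qquad S_l^F\ge n_l(\kappa)+n_l'(k).
\end{equation}
\end{prop}

\begin{proof}
Let $l\ge2$. Assume first that no $k>0$ is a zero or a pole of both diagonal entries of $\bM$. This excludes only countably many $\alpha$, because the second entry does not depend on $\alpha$. As $k\to0$, the trace of $\bM$ is positive and
\[
\det\bM=\Big(\frac{2l+1}{2l+4}-\frac{\alpha(l+1)+l}{2l+3}\Big)k^2+O(k^4).
\]
The coefficient is positive for $\alpha<3/4$. So the right side of \eqref{eq:ind} vanishes for small $k$.

When $k$ crosses a pole, one diagonal entry passes from $-\infty$ to $+\infty$, while the other stays finite and nonzero. The index drops by one and $n_l(\kappa)+n_l(k)$ rises by one, so their sum is unchanged. Elsewhere the index can change only at a zero of $\det\bM$. There it changes by at most one, since $\bM\neq0$, and that value of $k$ gives an eigenvalue. This proves \eqref{eq:ind} for the values of $\alpha$ considered. It extends to all $\alpha$, because the eigenvalues are continuous in $\alpha$ by the min--max principle, so that $S_l^F$ is upper semicontinuous, while the right side is lower semicontinuous.

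For $l=0$ and $l=1$, the frequency equations obtained from \eqref{eq:trac} are
\[
k^2/2+2p=0\qquad\text{and}\qquad k^2/2+2p+q-3=0 .
\]
Near $k=0$ the left sides behave like $(\frac12-\frac{2\alpha}3)k^2$ and $(\frac12-\frac{1+2\alpha}5)k^2$, which are positive. They pass from $-\infty$ to $+\infty$ at each pole, so each pole is preceded by a new root. Coinciding poles are handled by continuity in $\alpha$, as above. Translations give one more eigenvalue for $l=1$. This proves the first two assertions.

The toroidal equation is $q=1$. Counting the rotations when $l=1$, we get
\begin{equation}\label{eq:tor}
T_l^F=n_l(k)+\one[q\le1]
\end{equation}
away from the poles, and \eqref{eq:nprime} gives the first part of \eqref{eq:dec}. The second part is clear for $l=1$. Let $l\ge2$. If $k\le l+1/2$, then $n_l'(k)=0$ and \eqref{eq:ind} suffices. Otherwise $y>1$, so $q\le-1/2$ makes the second diagonal entry of $\bM$ negative. Now combine \eqref{eq:ind} with \eqref{eq:nprime}.
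\end{proof}

The lowest spheroidal mode of each degree is the counterpart on the ball of the Rayleigh surface wave. It lies below the frequency detected by \eqref{eq:dec}, so we estimate it separately.

\begin{prop}\label{prop:ray}
Let $l\ge1$ and $\sigma=\sqrt{1+\alpha/3}$. If $2l+1\le\sqrt3\,k$, then $T_l^F\ge1$. If $l+2\le\sigma k$, then $S_l^F\ge1$.
\end{prop}

\begin{proof}
By \eqref{eq:dec} we may assume $k<z_{l,1}$. Because of the rigid motions, we may also assume $l\ge2$. Lemma~\ref{lem:trial} with $b=6$ gives $q\le1$ when $2l+1\le\sqrt3\,k$, and the first claim follows from \eqref{eq:tor}.

For the second claim, take $b=2l+1$ and $b=(4l+2)/5$ in Lemma~\ref{lem:trial}:
\[
p\le l-\frac{\alpha k^2}{2l+3},\qquad q\le\frac{29(2l+1)}{40}-\frac12-\frac{5k^2}{4(l+3)} .
\]
Test $\bM$ with the vector $\mathbf v=\big(\tau\sqrt{(l+1)/l},\,-1\big)$, where $\tau=\frac{2(l-1)}{3(l+1)}$. Then
\[
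\mathbf v\cdot\bM\mathbf v=\frac{\tau^2(l+1)}{l}\Big(p-\frac y2\Big)-2\tau(l+1)\Big(1-\frac y2\Big)+q+1-y\le A-\frac{k^2(B+\alpha C)}{(l+2)^2},
\]
where
\begin{align*}
A&=\frac{101l}{180}+\frac{49}{40}+\frac{16}{9(l+1)},\\
B&=\frac{7l}{12}+\frac{41}{36}+\frac{5}{4(l+3)}+\frac3{l-1}-\frac{4}{9\Lambda},\\
C&=\frac{4(\Lambda-2)^2}{9\Lambda(2l+3)}\ge\frac{2l-1}9-\frac{13}{18l}.
\end{align*}
Using $\frac1{l+3}\ge\frac1l-\frac3{l^2}$ and $\frac1{l-1}\ge\frac1l+\frac1{l^2}$, we find
\[
\frac{5}{4(l+3)}+\frac3{l-1}-\frac4{9\Lambda}-\frac{20}{9(l+1)}\ge\frac{73}{36l}-\frac3{4l^2}+\frac{16}{9\Lambda}\ge\frac2l .
\]
Together with the arithmetic--geometric mean inequality, this yields
\[
B-A\ge\frac l{45}+\frac2l-\frac{31}{360}>0,\qquad
B+\frac34C-\frac54A\ge\frac{7l}{144}+\frac{35}{24l}-\frac{137}{288}>0 .
\]
The expression $B+\alpha C-\sigma^2A$ is affine in $\alpha$, so it is positive on $[0,3/4]$. Hence $\mathbf v\cdot\bM\mathbf v<0$ when $\sigma k\ge l+2$, and \eqref{eq:ind} gives $S_l^F\ge1$.
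\end{proof}

\section{P\'olya's inequality for the clamped ball}

Let $L\ge0$ be the largest integer with $\xi_L\le\kappa$, and put $a=L+3/2$. In \eqref{eq:split} we use the first spheroidal bound of Proposition~\ref{prop:D} for $l\le L$ and the second for $l>L$. This gives
\begin{equation}\label{eq:ND}
N^D\le(L+1)^2-1+\Pi(\kappa)+\Sigma,
\end{equation}
where
\[
\Sigma=\sum_{l\ge1}(2l+1)n_l(k)+\sum_{l=1}^L(2l+1)n_{l+1}(k)+\sum_{l>L}(2l+1)n_l(k).
\]
To estimate $\Sigma$, we introduce
\begin{align*}
Q(k)&=\frac{k^2}4+0.977k-2\varepsilon(k)-0.266k^{1/3}-1.2,\\
I(a,k)&=\frac2\pi\int_0^a\nu\arccos\frac\nu k\,d\nu
=\frac1\pi\Big(a^2\arccos\frac ak+\frac{k^2}2\arcsin\frac ak-\frac a2\sqrt{k^2-a^2}\Big).
\end{align*}
The functions $P$ and $Q$ increase on $[1,\infty)$, $I$ increases in $k$, and $P>-1$ on $(0,\infty)$.

\begin{prop}\label{prop:Psi}
If $k\ge\max(8,a)$, then
\[
N^D-\Wcal\le\Psi:=a^2-\frac34-I(a,k)-Q(k)-P(\kappa).
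\]
\end{prop}

\begin{proof}
We group the terms of $\Sigma$ by the index $n$ of the Bessel zero. Put $m=\lfloor k/\pi+1/4\rfloor$ and $u_n=\nu_k(n-1/4)$. By Lemma~\ref{lem:count}, only $n\le m$ contributes, and the largest degree $J$ with $n_J(k)\ge n$ satisfies $J\le u_n-1/2$.

The index $n$ contributes $2((J+1)^2-1)$ if $J>L$, and $(J+1)^2-1+(J^2-1)_+$ if $J\le L$. The latter case applies whenever $u_n<a$. So, if $u_n\ge3/2$, the contribution is at most
\begin{equation}\label{eq:branch}
2u_n^2+2u_n-\tfrac32-2u_n\one[u_n<a].
\end{equation}
If $u_n<3/2$, the contribution is zero and \eqref{eq:branch} equals $2u_n^2-\frac32$. This can happen only for $n=m$, since $|\nu_k'|\ge2$. We have $m>k/\pi-3/4$ and $m-1/4\ge k/\pi-u_m/2$, and therefore
\[
-\tfrac32m+\big(\tfrac32-2u_m^2\big)_+\le-\frac{3k}{2\pi}+1.2 .
\]

Let $t_a=G_k(a)$. By the monotonicity of $\nu_k$ and \eqref{eq:trap},
\[
2\sum_{u_n<a}u_n\ge2\sum_{i\ge1}\nu_k(t_a+i)\ge2\int_{t_a}^\infty\nu_k\,dt-a=I(a,k)-a .
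\]
Summing \eqref{eq:branch} with the help of \eqref{eq:s1} and \eqref{eq:s2}, we obtain
\[
\Sigma\le2W(k)-Q(k)-I(a,k)+a .
\]
Insert this and \eqref{eq:s3} into \eqref{eq:ND}, and note that $(L+1)^2-1+a=a^2-3/4$.
\end{proof}

\begin{thm}\label{thm:D}
Let $\Omega\subset\mathbb{R}^3$ be a ball and let $\lambda,\mu$ satisfy \eqref{eq:con}. Then $N^D(\omega)<\Wcal(\omega)$ for every $\omega>0$.
\end{thm}

\begin{proof}
Recall that $\kappa\ge\xi_L$ and $k>2\kappa/\sqrt3$. We distinguish three cases.

\smallskip
\emph{Case 1: $L\ge6$.} Put
\[
c=0.35\ \ (L=6,7),\qquad c=0.5\ \ (8\le L\le11),\qquad c=0.75\ \ (L\ge12).
\]
By Lemma~\ref{lem:xi}, $\kappa>\kappa_0:=a+c$, and so $k>k_0:=2\kappa_0/\sqrt3$. Proposition~\ref{prop:Psi} applies, and replacing $(k,\kappa)$ by $(k_0,\kappa_0)$ increases $\Psi$. Since $a/k_0>0.82>\cos(\pi/5)$,
\[
a^2-I(a,k_0)\le\kappa_0^2-I(\kappa_0,k_0)-\tfrac45(\kappa_0^2-a^2),\qquad
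I(\kappa_0,k_0)=\Big(\frac7{18}-\frac{\sqrt3}{6\pi}\Big)\kappa_0^2 .
\]
With $s=\kappa_0^{1/3}>1.98$, it follows that
\begin{align*}
\Psi&\le-0.00533s^6+0.489s^4-0.798s^3+0.458s^2+0.28s+0.45-\tfrac45c(2\kappa_0-c)\\
&\le\kappa_0\Big(H(s)-\tfrac45c\Big(2-\frac c{\kappa_0}\Big)\Big),
\end{align*}
where
\[
H(s)=0.489s-0.00533s^3-0.798+\frac{0.72}{s}.
\]
The function $H$ increases on $[1.98,4.6]$, and $0.489s-0.00533s^3\le1.803$ for all $s>0$. In particular $H\le1.162$ on $[1.98,\infty)$. The three ranges of $L$ give the following bounds.
\[
\begin{array}{cccc}
\toprule
L&s&H(s)\le&\frac45c(2-c/\kappa_0)\ge\\
\midrule
6,\,7&s\le2.07&0.52&0.54\\
8,\dots,11&s\le2.36&0.60&0.78\\
\ge12&\text{any}&1.162&1.168\\
\bottomrule
\end{array}
\]
Hence $\Psi<0$.

\smallskip
\emph{Case 2: $L\le5$ and $k\ge8$.} Here $Q(k)\ge Q(8)>16.36$. For $L=5$ we have $I(6.5,8)>13.2$ and $P(\kappa)>P(6.75)>12.5$, so
\[
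\Psi<41.5-13.2-16.36-12.5<0 .
\]
For $L\le4$ we have $a/k<1/\sqrt2$, so $I(a,k)\ge a^2/4$. If $L=4$, then $P(\kappa)>P(5.64)>8$ and $\Psi<22-16.36-8<0$. If $L\le3$, then $\Psi<14.5-16.36+1<0$.

\smallskip
\emph{Case 3: $k<8$.} On $H^1_0(\Omega)^3$ the energy is at least $\mu\|\nabla\bu\|^2$, since $\lambda+\mu>0$. So $N^D=0$ for $k<\pi$, and we may assume $k\ge\pi$. Put
\[
E(k)=2W(k)-2\sum_{l\ge1}(2l+1)n_l(k).
\]
Since $n_{l+1}\le n_l$, \eqref{eq:ND} gives
\[
N^D-\Wcal\le(L+1)^2-1-E(k)-\big(W(\kappa)-\Pi(\kappa)\big).
\]
The function $E$ increases between the four points \eqref{eq:zeros}, at which it exceeds $6.8$, $11$, $18$ and $29$. As $\kappa<6.93$, the function $W-\Pi$ jumps only at $z_{1,1}$ and $z_{2,1}$, where it exceeds $5.4$ and $9.5$. With \eqref{eq:xi} we obtain the following bounds.
\[
\begin{array}{cccccc}
\toprule
L&\kappa\ge&k\ge&(L+1)^2-1\le&E(k)\ge&W(\kappa)-\Pi(\kappa)\ge\\
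\midrule
0,\,1&0&\pi&3&4.3&0\\
2&3.34&3.85&8&6.8&2.6\\
3&4.51&5.20&15&11&5.4\\
4&5.64&6.51&24&18&9.5\\
5&6.75&7.79&35&29&17.7\\
\bottomrule
\end{array}
\]
Every row gives $N^D<\Wcal$.
\end{proof}

\begin{rem}
At $\alpha=3/4$ the leading coefficient of $\Psi$ in Case 1 is only about $-0.0053$. The estimate thus uses almost all of the condition $3\lambda+2\mu>0$.
\end{rem}

\section{P\'olya's inequality for the free ball}

Assume for the moment that $k\ge2$. If $n_l'(k)=0$, then $n_l(\kappa)=0$. Propositions~\ref{prop:F} and \ref{prop:ray} therefore combine to give
\[
S_l^F\ge n_l(\kappa)+\big(n_l'(k)-1\big)_++\one[l+2\le\sigma k]\qquad(l\ge1).
\]
After multiplication by $2l+1$, the indicators sum to at least $(\sigma k-2)^2-1$. Since $\alpha<3/4$,
\[
(\sigma k-2)^2-1-0.433\kappa^2>0.925k^2-4.473k+3 .
\]
By \eqref{eq:split} and Proposition~\ref{prop:low}, we arrive at
\begin{equation}\label{eq:NF}
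N^F-\Wcal>R(k)-g(k),
\end{equation}
where
\begin{align*}
R(k)&=\sum_{l\ge1}(2l+1)\Big(T_l^F+\big(n_l'(k)-1\big)_+\Big),\\
g(k)&=2W(k)-0.925k^2+4.473k-3 .
\end{align*}
Both $R$ and $g$ are nondecreasing, and neither depends on the material.

\begin{thm}\label{thm:F}
Let $\Omega\subset\mathbb{R}^3$ be a ball and let $\lambda,\mu$ satisfy \eqref{eq:con}. Then $N^F(\omega)>\Wcal(\omega)$ for every $\omega>0$.
\end{thm}

\begin{proof}
\emph{Case 1: $k\ge19.2$.} Put $F(\nu)=(\nu^2-\nu-\frac34)_+$ and $h=F\circ\nu_k$. The function $h$ is convex, and the sum of $2l+1$ over $1\le l\le\nu-\frac12$ is at least $F(\nu)$. By \eqref{eq:dec}, Lemma~\ref{lem:count} and \eqref{eq:trap},
\[
R(k)\ge h(\tfrac14)+2\sum_{n\ge2}h(n-\tfrac34)\ge2\int_{1/4}^\infty h\,dt .
\]
By \eqref{eq:int}, $\int_0^\infty h\,dt\ge W(k)-k^2/8-3k/(4\pi)$. The quantity $G_k(k-2)$ decreases in $k$, and $G_{19}(17)<1/4$. So $\nu_k(1/4)\le k-2$, and convexity gives
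\[
\int_0^{1/4}h\,dt\le\frac{F(k)+F(k-2)}8=\frac{k^2}4-\frac{3k}4+\frac9{16}.
\]
Consequently
\begin{equation}\label{eq:rem}
R(k)-g(k)\ge0.175k^2-3.451k+1.875,
\end{equation}
which is positive for $k\ge19.2$.

\smallskip
\emph{Case 2: $5.2\le k\le19.2$.} Suppose that $k_-$ and positive integers $l_1,l_2,\dots$ satisfy
\begin{equation}\label{eq:cert}
2l_1+1\le\sqrt3\,k_-,\qquad G_{k_-}(l_n+\tfrac12)\ge n-\tfrac34\quad(n\ge2).
\end{equation}
Then Proposition~\ref{prop:ray}, \eqref{eq:dec} and Lemma~\ref{lem:count} show that, for $k\ge k_-$,
\[
R(k)\ge R_-:=l_1(l_1+2)+2\sum_{n\ge2}l_n(l_n+2).
\]
Each row of the following table satisfies \eqref{eq:cert} and $R_->g(k_+)$.
\[
\begin{array}{ccclrr}
\toprule
k_-&k_+&l_1&l_2,l_3,\dots&R_-&g(k_+)<\\
\midrule
5.2&6.3&4& &24&23.9\\
6.3&6.8&4&1&30&29.2\\
6.8&7.6&5&1&41&39.7\\
7.6&8.9&6&2&64&63.3\\
8.9&10&7&3&93&90.8\\
10&11.3&8&4,\,1&134&133.6\\
11.3&12.5&9&5,\,2&185&184.7\\
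12.5&13.7&10&6,\,3,\,1&252&248.5\\
13.7&14.8&11&7,\,4,\,1&323&319.3\\
14.8&16&12&8,\,5,\,2&414&411.3\\
16&17.2&13&9,\,6,\,3,\,1&525&520.2\\
17.2&18.4&14&10,\,7,\,4,\,2&654&647.5\\
18.4&19.2&15&11,\,7,\,5,\,2&753&743.3\\
\bottomrule
\end{array}
\]
By \eqref{eq:NF}, $N^F>\Wcal$ on each interval $[k_-,k_+]$.

\smallskip
\emph{Case 3: $k<5.2$.} We count modes directly and use $\Wcal<0.1875k^3$. There are six rigid motions. Proposition~\ref{prop:ray} gives $T_2^F\ge1$ for $k\ge2.9$, $T_3^F\ge1$ for $k\ge4.05$, and $S_3^F\ge1$ for $k\ge5$. For $l=2$ and $k=\sqrt{12}<3.5$, the second diagonal entry of $\bM$ is $q-2<0$, so $S_2^F\ge1$ by \eqref{eq:ind}. Finally, Proposition~\ref{prop:F} gives $S_1^F\ge2$ for $k\ge4.5>z_{1,1}$. Altogether we have the following bounds.
\[
\begin{array}{ccccccc}
\toprule
k&(0,2.9]&[2.9,3.5]&[3.5,4.05]&[4.05,4.5]&[4.5,5]&[5,5.2]\\
\midrule
N^F\ge&6&11&16&23&26&33\\
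\Wcal<&5&9&13&18&24&27\\
\bottomrule
\end{array}
\]
This covers all remaining frequencies.
\end{proof}

\begin{cor}\label{cor:tile}
Let $\Omega$ be a Lipschitz domain such that finitely many disjoint congruent copies of $\Omega$ fill a ball up to a null set. Under \eqref{eq:con}, we have $N^D(\omega)<\Wcal(\omega)<N^F(\omega)$ on $\Omega$ for every $\omega>0$.
\end{cor}

\begin{proof}
Let $m$ copies fill the ball $B$. By isotropy they all have the same spectra. Extension by zero gives $mN^D_\Omega\le N^D_B$, and restriction gives $N^F_B\le mN^F_\Omega$. Since $|B|=m|\Omega|$, the claim follows from Theorems~\ref{thm:D} and \ref{thm:F}.
\end{proof}

\begin{rem}
Let $\omega_n^D$ and $\omega_n^F$, $n\ge1$, be the eigenfrequencies in increasing order, with multiplicity. For the ball and the domains of Corollary~\ref{cor:tile}, the results give
\[
\omega^F_{n+1}\le\left(\frac{6\pi^2n}{|\Omega|\big(2\mu^{-3/2}+(\lambda+2\mu)^{-3/2}\big)}\right)^{1/3}<\omega_n^D\qquad(n\ge1).
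\]
Our method relies on separation of variables and does not decide \eqref{eq:polya} for general domains.
\end{rem}

\end{document}
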